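# Short proofs of Nielsen's countable and full exchange theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main results of Nielsen's *Countable exchange and full exchange rings*. The countable theorem follows from one recursion and a geometric series. The theorem on semi-regular rings follows by splitting a descending chain of left ideals, and the proof does not need Dedekind-finiteness. A further argument shows that the hypothesis of the countable theorem already gives full exchange. In particular, cohopfian modules with finite exchange have full exchange.

## 1. Results

### Definitions

Rings have an identity, and $J$ is the Jacobson radical of $R$. A ring is *suitable* if for every $x$ there is an idempotent $e\in Rx$ with $1-e\in R(1-x)$. It is *semi-regular* (*semi-$\pi$-regular*) if $R/J$ is von Neumann regular ($\pi$-regular) and idempotents lift modulo $J$. It is standard that such rings are suitable [7, 9].

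All topologies are Hausdorff ring topologies in which the open left ideals form a neighbourhood basis of $0$. Open left ideals are closed, and $z_n\to0$ implies $c_nz_n\to0$ for arbitrary $c_n$. The topology is *nice* if, whenever $(x_i)$ is summable, so is every family $(c_ix_i)$.

A *refinement* of a family $(x_i)$ with sum $1$ is a family of orthogonal idempotents $e_i\in Rx_i$ with sum $1$. We call $R$ a *full exchange ring* if every family with sum $1$ has a refinement, and an *$\aleph_0$-exchange ring* if every countable one does. We consider the condition

**(U)** The limit of every convergent sequence of units is a unit.

The finite topology on $\operatorname{End}(M)$ is nice. A module $M$ has the $\aleph$-exchange property if and only if every family of at most $\aleph$ endomorphisms with sum $1$ has a refinement [10, Proposition 3]. We use this only to translate ring statements into module statements.

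### Previous results

Crawley and Jónsson [2] asked whether finite exchange implies full exchange. This is known, for example, for direct sums of indecomposables [10] and for square-free modules [6]. For rings with a nice topology, Nielsen [5] proved the following.

1. A suitable ring in which limits of units are units is an $\aleph_0$-exchange ring (Theorem 1). Hence cohopfian modules with finite exchange have countable exchange (Theorem 5).
2. A Dedekind-finite semi-regular ring is a full exchange ring (Theorem 2 and Corollary 5).

He also proved variants of the second result for Dedekind-finite semi-$\pi$-regular rings under a $(C_2)$ hypothesis (Theorems 4 and 6, Corollary 6). The abstract and Theorem 3 of the arXiv version omit Dedekind-finiteness, but the proofs use it. Full exchange for cohopfian modules is left open in [5, §7]. The proofs in [5] are the simplest earlier ones I know.

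### What is new

**Theorem A.** *A suitable ring with a nice topology satisfying* (U) *is an $\aleph_0$-exchange ring.*

**Theorem B.** *A semi-regular ring with a nice topology is a full exchange ring. Hence every module with a semi-regular endomorphism ring has full exchange.*

Theorem A is Nielsen's first result, with a shorter proof. Theorem B is his second, with a shorter proof and without Dedekind-finiteness.

The proofs in [5] rebuild an orthogonal family at every stage and track units relating the successive families. At each limit ordinal they construct a complementary idempotent and then correct it. In Sections 2 and 3, the recursion never revises an earlier choice, and orthogonality comes at the end from uniqueness of components in a direct sum.

Those two sections complete the proofs of the main results. Section 4 proves a strengthening of Theorem A, which also yields the semi-$\pi$-regular variants without $(C_2)$ and settles the cohopfian case.

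**Theorem C.** *A suitable ring with a nice topology satisfying* (U) *is a full exchange ring.*

I know of no earlier proof of Theorem B in this generality, or of Theorem C.

The use of triangular families of idempotents, and their normalization by the inverse of their sum, comes from Mohamed and Müller [4] and from [5]. So does the passage through the radical. Everything needed from those papers is proved below.

## 2. Countable exchange

We use suitability in the following form. The existence of an exchange idempotent in $xRx$ is known; see [3].

**Lemma 1.** *Let $R$ be suitable and $x\in R$. There are an idempotent $e\in xRx$ and an element $s\in(1+xR)\cap(1+Rx)$ with*
$$e+s(1-x)=1,\qquad es=0.$$
*In particular, $ax=0$ implies $ae=0$ and $as=a$.*

*Proof.* Choose an idempotent $g=rx^2$ with $1-g\in R(1-x^2)$. Replacing $r$ by $gr$, assume $gr=r$. Then $e=xrx$ is idempotent. The element $1-rx=(1-g)-rx(1-x)$ has the form $t(1-x)$, so $(1+xt)(1-x)=1-e$. Put $s=(1-e)(1+xt)\in1+xR$. Both equations hold, and the first gives $s=1-e+sx\in1+Rx$. ∎

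*Proof of Theorem A.* Let $\sum_{n\ge1}x_n=1$, and put $y_n=\sum_{i>n}x_i$. Start with $r_0=1$. Apply Lemma 1 to $r_{n-1}x_n$ to get $e_n\in Rx_n$ and $s_n$, and put $r_n=s_nr_{n-1}$. Write $P_n=Re_1+\dots+Re_n$, with $P_0=0$. By induction,
$$P_{n-1}e_n=0,\qquad P_nr_n=0,\qquad 1-r_ny_n\in P_n. \tag{1}$$
The first two statements follow from $P_{n-1}r_{n-1}=0$ and Lemma 1. The third follows from $1-r_ny_n=e_n+s_n(1-r_{n-1}y_{n-1})$.

Put $u_n=e_1+\dots+e_n+r_ny_n$. By (1), $1-u_n\in P_n$, and $P_i(1-u_n)\subseteq P_{i-1}$ for $1\le i\le n$. Thus $1-u_n$ is nilpotent and $u_n$ is a unit. Since $r_ny_n\to0$, these units converge to $u=\sum_ie_i$. By (U), $u$ is a unit.

We also have $P_i(1-u)\subseteq P_{i-1}$, so
$$e_iu^{-1}=e_i\sum_{k=0}^{i-1}(1-u)^k\in P_i.$$
Hence $e_iu^{-1}e_j=0$ for $j>i$, and
$$e_i=e_iu^{-1}u=\sum_{j\le i}e_iu^{-1}e_j.$$
The sum $Re_1+\dots+Re_i$ is direct, because $P_{j-1}e_j=0$ for all $j$. Comparing components gives $e_iu^{-1}e_j=\delta_{ij}e_i$. Therefore $(u^{-1}e_i)$ is a refinement of $(x_i)$. ∎

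## 3. Semi-regular rings

Let $\sum_{i<\kappa}x_i=1$, where $\kappa$ is an ordinal. For a family of elements $e_i\in Rx_i$ indexed by a subset of $\kappa$, write $\langle e_i\rangle$ for the left ideal of all sums $\sum c_ie_i$, finite or infinite. Call the family *triangular* if the $e_i$ are idempotents and $e_ie_j=0$ for $i<j$.

### The regular case

Suppose $R$ is regular. In place of niceness, we use only that all sums $\sum c_ix_i$ exist.

**Step 1. If $(e_i)$ is triangular, then $\langle e_i\rangle=Rp$ for an idempotent $p$.**

Put $\varphi=\sum e_i$. If $a\in R$ and $i$ is the least index with $e_ia\ne0$, then
$$e_j\varphi a=e_ja\qquad\text{for all }j\le i. \tag{2}$$
So $\varphi a=0$ forces $e_ia=0$ for all $i$. Choose $b$ with $\varphi b\varphi=\varphi$. The idempotent $p=b\varphi$ lies in $\langle e_i\rangle$, and $e_i(1-p)=0$ for all $i$. Hence $\langle e_i\rangle=Rp$. This left ideal is closed, being the left annihilator of $1-p$.

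**Step 2. There is a triangular family $e_i\in Rx_i$ with $\langle e_i:i<\kappa\rangle=R$.**

Given $e_i$ for $i<\alpha$, write $\langle e_i:i<\alpha\rangle=Rp$ by Step 1. Put $w=x_\alpha(1-p)$, choose $t$ with $wtw=w$ and $twt=t$, and set
$$e_\alpha=(1-p)tx_\alpha.$$
This is an idempotent, and $e_ie_\alpha=0$ for $i<\alpha$. Moreover $(x_\alpha-x_\alpha e_\alpha)(1-p)=w-wtw=0$, so $x_\alpha\in Rp+Re_\alpha$. At the end, the closed left ideal $\langle e_i:i<\kappa\rangle$ contains every $x_i$, and hence contains $1$.

**Step 3. Splitting the tails gives a refinement.**

Put $T_\alpha=\langle e_i:\alpha\le i<\kappa\rangle$, so that $T_0=R$ and $T_\kappa=0$. By Step 1, each $T_\alpha$ is a closed direct summand of ${}_RR$. Thus $T_\alpha/T_{\alpha+1}$ is projective, and the surjection $Re_\alpha\to T_\alpha/T_{\alpha+1}$ splits. This gives left ideals $C_\alpha\subseteq Re_\alpha$ with
$$T_\alpha=C_\alpha\oplus T_{\alpha+1}.$$

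We choose $a_i\in C_i$ recursively so that $b_\alpha=1-\sum_{i<\alpha}a_i$ lies in $T_\alpha$ for every $\alpha\le\kappa$. Given $b_\alpha\in T_\alpha$, let $a_\alpha$ be its component in $C_\alpha$.

To check the condition at a limit ordinal $\lambda$, let $U$ be an open left ideal. Choose $\alpha<\lambda$ such that $e_i\in U$ for $\alpha\le i<\lambda$. Then $b_\lambda\in b_\alpha+U\subseteq T_\lambda+U$. As $T_\lambda$ is closed, $b_\lambda\in T_\lambda$. Thus the recursion goes through, and $\sum_{i<\kappa}a_i=1$.

If $\sum c_i=0$ with $c_i\in C_i$, then every $c_i$ is zero, since the first nonzero term $c_\alpha$ would lie in $C_\alpha\cap T_{\alpha+1}$. Comparing components in $a_j=\sum_ia_ja_i$ therefore gives $a_ja_i=\delta_{ij}a_j$. So $(a_i)$ is a refinement of $(x_i)$. ∎

### Passing through the radical

**Lemma 2.** *If $R$ is suitable, then $J$ is closed.*

*Proof.* The closure $K$ of $J$ is an ideal. For $x\in K$, take an idempotent $e\in Rx\subseteq K$ with $1-e\in R(1-x)$. Given an open left ideal $U$, there is $j\in J$ with $(1-j)e=(e-j)e\in U$, so $e\in U$. Hence $e=0$. Thus $1-x$ is left invertible for all $x\in K$, and $K\subseteq J$. ∎

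*Proof of Theorem B.* By Lemma 2, the quotient topology on $R/J$ is Hausdorff. All sums $\sum\bar c_i\bar x_i$ exist in it. The regular case gives elements $a_i\in Rx_i$ whose images are orthogonal idempotents with sum $1$.

Choose an idempotent $f_i\equiv a_i\pmod J$, and put $v_i=1-f_i+a_i\in1+J$. Then $e_i=v_i^{-1}f_iv_i=v_i^{-1}f_ia_i$ is an idempotent in $Rx_i$ congruent to $a_i$. The sum $u=\sum e_i$ lies in $1+J$, so it is a unit.

The family $(u^{-1}e_i)$ is a refinement provided that all the elements
$$q_{ij}=\delta_{ij}e_i-e_iu^{-1}e_j\in J$$
vanish. Expanding gives $\sum_kq_{ik}q_{kj}=q_{ij}$. We now argue as in Bass's proof that $JP\ne P$ for nonzero projective $P$ [1].

Fix $j$ and an open left ideal $U$. The set $F=\{k:q_{kj}\notin U\}$ is finite, since $(q_{kj})_k$ is summable. The matrix $Q=(q_{ik})_{i,k\in F}$ and the column $q=(q_{kj})_{k\in F}$ satisfy $(1-Q)q\in U^F$. As $Q$ has entries in $J$, the matrix $1-Q$ is invertible, so $q\in U^F$. Hence $F$ is empty. Since $U$ was arbitrary, every $q_{ij}$ is zero. ∎

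**Remark.** The same method proves [5, Theorem 3] as printed, without Dedekind-finiteness. There $R$ is $\pi$-regular with a nice topology, and $R_R$ has $(C_2)$: every right ideal isomorphic to a direct summand is a direct summand.

Iterating (2) shows that Step 1 works with a regular power of $\varphi$. Step 3 is unchanged. For Step 2, write $y_\alpha=\sum_{i\ge\alpha}x_i$ and $Rp_\alpha=\langle e_i:i<\alpha\rangle$, and maintain the condition $R=Rp_\alpha+Ry_\alpha$.

Given this condition, choose $r\in(1-p_\alpha)R$ with $1-ry_\alpha\in Rp_\alpha$. Let $e_\alpha$ come from Lemma 1 applied to $rx_\alpha$. The family stays triangular, and the condition persists because $1-rx_\alpha\in Rp_\alpha+Ry_{\alpha+1}$.

At a limit $\lambda$, suppose $p_\lambda a=y_\lambda a=0$. Then $a\in Ry_\alpha a$ for all $\alpha<\lambda$, and $y_\alpha a\to0$, so $a=0$. Thus $y_\lambda$ embeds $(1-p_\lambda)R$ in $R$. By $(C_2)$ the embedding splits, so $1-ry_\lambda\in Rp_\lambda$ for some $r$. Finally, $y_\kappa=0$ gives $Rp_\kappa=R$.

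## 4. Full exchange from condition (U)

Until the end of the proof of Theorem C, let $R$ be suitable, with a nice topology satisfying (U).

Call a family $(z_i)$ *null* if each open left ideal contains all but finitely many of its terms. Summable families are null. Conversely, null families are summable: the family consisting of all the $z_i$ and all the $-z_i$ has sum $0$, and niceness lets us multiply its second half by $0$.

A left $R$-module is *discrete* if every element has an open annihilator. Examples are the modules $R/U$, with $U$ an open left ideal. The next lemma is in the spirit of the T-nilpotence arguments in [1, 10].

**Lemma 3.** *Let $V$ be discrete, let $z_n\to0$, and suppose $v_n=(1+z_n)v_{n-1}$ in $V$ for $n\ge1$. Then $(v_n)$ is eventually constant.*

*Proof.* We start with an observation about the reverse recursion. If $t_n\to0$, the products $w_n=(1+t_1)\cdots(1+t_n)$ converge to some $w$, because the differences $w_n-w_{n-1}\in Rt_n$ form a null family.

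$(*)$ *If $w$ and all the $1+t_n$ act bijectively on a discrete module, then any sequence in it with $(1+t_n)d_n=d_{n-1}$ is eventually constant.*

Indeed, choose $d$ with $wd=d_0$. For large $n$ we have $w_nd=d_0=w_nd_n$, so $d_n=d$.

Now suppose $(v_n)$ is not eventually constant. Let $L_k$ be the closure of $\sum_{n>k}Rz_n$. Each open left ideal contains $L_k$ for all large $k$.

*A reduction.* Put $D=\{v_m-v_l:L_mv_l=0\}$. For such $m$ and $l$, the sequence $d_n=v_n-v_l$, $n\ge m$, satisfies
$$d_n=(1+z_n)d_{n-1}\quad(n>m),\qquad (d_n)\text{ is not eventually constant}. \tag{3}$$
It lies in $R(v_m-v_l)$, so $0\notin D$. By Zorn's lemma there is a submodule maximal among those disjoint from $D$. Replace $V$ by the corresponding quotient, which is discrete.

The sequence $(v_n)$ is still not eventually constant, since for each $l$ we had $v_m-v_l\in D$ for all large $m$. By maximality, every nonzero submodule now meets the image of $D$, and so contains a sequence satisfying (3).

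*Claim. For every nonzero submodule $W$ and every $k$, some idempotent $e\in L_k$ has $eW\ne0$.*

Suppose not. For each $x\in L_k$, Lemma 1 gives $s\in1+Rx$ such that $s(1-x)$ is the identity on $W$. Hence the monoid $1+L_k$ acts on $W$ as a group of bijections. For $n>k$, the inverse of $1+z_n$ on $W$ is given by some $1+t_n$ with $t_n\in Rz_n$. Limits of products of these elements lie in $1+L_k$, as $L_k$ is closed. So $(*)$ applies to a tail of a sequence in $W$ satisfying (3), a contradiction. This proves the claim.

Take $0\ne m_0\in V$ and $e_0=1$. Given $m_0,\dots,m_{n-1}$, choose $k\ge n$ such that $L_k$ annihilates them all. The claim for $W=Rm_{n-1}$ gives an idempotent $e_n\in L_k$ and $c_n\in R$ with $m_n=e_nc_nm_{n-1}\ne0$. Put
$$t_n=-e_nc_ne_{n-1}(1-e_n),\qquad d_n=m_0+\dots+m_n.$$
Then $t_n\to0$, since $t_n\in Re_{n-1}+Re_n$. Also $(1+t_n)d_n=d_{n-1}$, since $e_id_i=m_i$ for all $i$.

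As $t_n^2=0$, each $1+t_n$ is a unit. By (U), the limit of their products is a unit. Now $(*)$ gives $m_n=0$ for large $n$, a contradiction. ∎

*Proof of Theorem C.* Let $\sum_{i<\kappa}x_i=1$. For each $\alpha\le\kappa$ we construct coefficients $c_i^\alpha$ such that the elements $a_i=c_i^\alpha x_i$ satisfy
$$\sum_{i<\kappa}a_i=1,\qquad a_ia_j=0\quad\text{whenever }i<\alpha\text{ and }j\ne i. \tag{4}$$
At $\alpha=\kappa$ this is a refinement, since then $a_i=a_i\sum_ja_j=a_i^2$. Start with $c_i^0=1$.

*From $\alpha$ to $\alpha+1$.* Apply Lemma 1 to $a_\alpha$, obtaining $e$ and $s=s_\alpha\in1+Rx_\alpha$. Choose $c_\alpha^{\alpha+1}$ with $c_\alpha^{\alpha+1}x_\alpha=e$, and put $c_i^{\alpha+1}=sc_i^\alpha$ for $i\ne\alpha$. The new sum is $e+s(1-a_\alpha)=1$. The required products vanish because $es=0$, and because $a_ie=0$ and $a_is=a_i$ for $i<\alpha$.

*At a limit $\lambda$.* We put $c_i^\lambda=\lim_{\alpha<\lambda}c_i^\alpha$, and must show that this limit exists. Fix $i$ and an open left ideal $U$, and put $v_\alpha=c_i^\alpha+U\in R/U$. Call $\alpha<\lambda$ a *jump* if $v_{\alpha+1}\ne v_\alpha$. Since earlier limit stages were also defined by limits, $v_\alpha$ changes only at jumps.

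If there were infinitely many jumps, let $\alpha_1<\alpha_2<\cdots$ be the first $\omega$ of them. Then $v_{\alpha_{n+1}}=s_{\alpha_n}v_{\alpha_n}\ne v_{\alpha_n}$ whenever $\alpha_n\ne i$. As $s_{\alpha_n}\to1$, a tail of this sequence contradicts Lemma 3.

So there are finitely many jumps for each $U$. The family $(c_i^{\alpha+1}-c_i^\alpha)_{\alpha<\lambda}$ is therefore null, and
$$1+\sum_{\alpha<\lambda}(c_i^{\alpha+1}-c_i^\alpha)$$
is the required limit. The vanishing of products in (4) passes to the limit by continuity. The sum remains $1$ because, modulo any $U$, only the finitely many indices with $x_i\notin U$ contribute. ∎

**Corollary.**

(a) *Every cohopfian module with finite exchange has full exchange.*

(b) *Every Dedekind-finite semi-$\pi$-regular ring with a nice topology is a full exchange ring. Hence every module with a Dedekind-finite semi-$\pi$-regular endomorphism ring has full exchange.*

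*Proof.* In both cases the ring is suitable; for (a) see [7, 8]. By Theorem C it suffices to check (U). Let $w=\lim w_n$, with each $w_n$ a unit.

(a) If $wm=0$, then $w_nm=0$ for large $n$, so $m=0$. Thus $w$ is injective, and hence an automorphism.

(b) We have $w_n^{-1}w=1+w_n^{-1}(w-w_n)\to1$. So $wa\in J$ implies $a=\lim w_n^{-1}wa\in J$, by Lemma 2. Choose $k\ge1$ and $b$ with $w^k(1-bw^k)\in J$. Then $1-bw^k\in J$, so $w$ is left invertible. By Dedekind-finiteness it is a unit. ∎
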